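\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hm}{\operatorname{hm}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Discrete spectra of complex Jacobi matrices]{A description of the discrete spectra of complex Jacobi matrices and of their limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Complex Jacobi matrices whose entries approach those of the discrete laplacian at a given subexponential rate are studied. Necessary and sufficient conditions are found for a sequence to be the discrete spectrum of such a matrix, and for a closed set to be the limit set of the discrete spectrum. Every possible limit set is already produced by a discrete Schr\"odinger operator, and also by a real Jacobi matrix with one entry made complex. In particular, the dimension bound of Egorova and Golinskii is attained.

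Bibliography: 24 references.
\end{abstract}

\maketitle

\section{Introduction.}

B.S. Pavlov [1,2] discovered in the 1960s that a non-selfadjoint Schr\"odinger operator on the half line can have infinitely many eigenvalues when its potential decays like $\exp(-x^\beta)$ with $\beta<1/2$, and cannot when $\beta=1/2$. I. Egorova and L. Golinskii [3] carried this theory over to the matrices
\begin{equation}\label{J}
J=\begin{pmatrix} b_0&c_0&&\\ a_0&b_1&c_1&\\ &\ddots&\ddots&\ddots\end{pmatrix},\qquad
|a_n-\tfrac12|+|b_n|+|c_n-\tfrac12|=:\varepsilon_n\to0,
\end{equation}
with complex entries, acting in $\ell^2(\mathbb Z_+)$. The case $\varepsilon_n\equiv0$ is the discrete laplacian $J_0$. Let $\sigma_d(J)$ be the set of eigenvalues of $J$ off $[-1,1]$, and let $E_J\subset[-1,1]$ be its set of accumulation points. Write $J\in\PP(\beta)$ if $\varepsilon_n\le C_1\exp(-C_2n^\beta)$ with some $C_1,C_2>0$. For a closed null set $E\subset[-1,1]$ with complementary intervals $l_j$, put $\tau(E)=\inf\{p>0:\sum|l_j|^p<\infty\}$. The results of [3] are as follows.

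\begin{thmA}
If $J\in\PP(\beta)$, $0<\beta<\frac12$, then $|E_J|=0$ and
$$\dim E_J\le\tau(E_J)\le\tau_\beta:=\frac{1-2\beta}{1-\beta}.$$
If $J\in\PP(\frac12)$, then $E_J=\emptyset$.
\end{thmA}

\begin{thmB}
For $\beta<\frac12$ and $-1<\nu<1$ there is $J\in\PP(\beta)$ with $E_J=\{\nu\}$.
\end{thmB}

The same paper poses the problem of describing all the sets $E_J$, for the matrices \eqref{J} or for subclasses of them. Later work bounds the number of eigenvalues when it is finite [4,5], estimates their distances to $[-1,1]$ (see, e.g., [6]), and constructs slowly decaying continuous potentials whose eigenvalues accumulate on the whole essential spectrum [7]. Here we solve the problem for $\PP(\beta)$ and for general rates of decay, and we describe the spectra $\sigma_d(J)$ themselves.

A {\it weight} is a continuous increasing concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, such that $\log t=o(\omega(t))$ and $\omega(t)=O(\sqrt t)$ as $t\to\infty$. Define $\PP_\omega$, and the class $\A_\omega$ of analytic functions in the unit disk $\D$, by
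$$J\in\PP_\omega\iff\varepsilon_n\le C_1e^{-C_2\omega(n)},\qquad f\in\A_\omega\iff|\hat f(n)|\le C_1e^{-C_2\omega(n)},$$
with arbitrary $C_1,C_2>0$. Put $\omega^*(y)=\sup_{t\ge0}(\omega(t)-ty)$. A bounded domain $\Omega\supset\D$ is an {\it $\omega$-domain} if
$$\int_{\partial\Omega}\omega^*(C\log|\zeta|)\,d\hm_\Omega(\zeta)<\infty\quad\text{for some }C>0.$$
Here $\hm_\Omega$ is harmonic measure at $0$. We write $G_\Omega$ for the Green function with pole at $0$. For $\omega(t)=t^\beta$ we have $\PP_\omega=\PP(\beta)$ and $\omega^*(y)=\mathrm{const}\cdot y^{-\alpha}$, where $\alpha=\beta/(1-\beta)$. Finally, put $\hat E=\{e^{i\theta}:0\le\theta\le\pi,\ \cos\theta\in E\}$.

\begin{theorem}\label{T1}
For a weight $\omega$ and a closed set $E\subset[-1,1]$ the following are equivalent.
\begin{itemize}
\item[(a)] $E=E_J$ for some $J\in\PP_\omega$.
\item[(b)] $E=E_J$ for a discrete Schr\"odinger operator $J\in\PP_\omega$, that is, one with $a_n=c_n=\frac12$ for all $n$.
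\item[(c)] $E=E_J$ for some $J\in\PP_\omega$ with $a_n=c_n>0$ for all $n$ and $b_n\in\mathbb R$ for $n\ge1$.
\item[(d)] $\pm1\notin E$, and a nonzero function in $\A_\omega$ vanishes on $\hat E$ with all its derivatives.
\item[(e)] $\pm1\notin E$, and there is an $\omega$-domain with $\liminf_{\D\ni z\to\zeta}G_\Omega(z)=0$ for all $\zeta\in\hat E$.
\end{itemize}
\end{theorem}

This follows from a description of the spectra. Let $\lambda(z)=\frac12(z+z^{-1})$, let $\D_+=\D\cap\{\im z>0\}$, and let $Z'$ denote the set of accumulation points of a sequence $Z$.

\begin{theorem}\label{T2}
Let $Z=\{z_k\}\subset\D\setminus\{0\}$ be a finite or infinite sequence with $Z'$ contained in the unit circle $\T$. The sequence $\{\lambda(z_k)\}$ is the discrete spectrum, counted with algebraic multiplicity, of some $J\in\PP_\omega$ if and only if
\begin{itemize}
\item[(i)] $\sum_kG_\Omega(z_k)<\infty$ for some $\omega$-domain $\Omega$, and
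\item[(ii)] $\zeta\in Z'$ implies $\bar\zeta\notin Z'$ (in particular, $\pm1\notin Z'$).
\end{itemize}
If moreover $Z\subset\D_+$, then $J$ can be chosen of the form {\rm(c)}, and there is also a discrete Schr\"odinger operator in $\PP_\omega$ whose discrete spectrum differs from $\{\lambda(z_k)\}$ by finitely many points.
\end{theorem}

\begin{corollary}
{\rm1.} Let $0<\beta<\frac12$. A compact null set $E\subset(-1,1)$ with $\sum|l_j|^{\tau_\beta}\log^2|l_j|<\infty$, in particular one with $\tau(E)<\tau_\beta$, is the limit set for a discrete Schr\"odinger operator in $\PP(\beta)$. There is such an operator with $\dim E_J=\tau(E_J)=\tau_\beta$.

{\rm2.} Let $\omega$ be a weight with $\omega(e^s)$ convex for large $s$. All $J\in\PP_\omega$ have finite discrete spectrum if and only if $\int_1^\infty\omega(t)t^{-3/2}dt=\infty$. If the integral converges, every point of $(-1,1)$ is the limit set for a discrete Schr\"odinger operator in $\PP_\omega$.

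{\rm3.} Let $p\ge1$. A nonempty closed set $E$ is the limit set for some $J$ with $\sum n^p\varepsilon_n<\infty$ if and only if $E\subset(-1,1)$ and $\int_{-1}^1\log\dist(x,E)\,dx>-\infty$. One can then take a discrete Schr\"odinger operator with all moments finite.
\end{corollary}

Thus the rate $\exp(-\sqrt n/\log^pn)$ forces finiteness exactly when $p\le1$. For the full class \eqref{J} there is no restriction at all.

\begin{theorem}\label{T3}
Every closed set $E\subset[-1,1]$ equals $E_J$ for a matrix $J$ with entries as in {\rm(c)} and $\sum\varepsilon_n^2<\infty$.
\end{theorem}

The closest earlier work, besides [3], is that of S.V. Hru\v s\v cev. In [8] he described the sets of non-uniqueness for the Gevrey classes, which makes (d) explicit for $\PP(\beta)$; see the Remark in Section 3. In [9] he connected these sets with spectral singularities of Pavlov's dissipative differential operators, and (c) should be viewed as a discrete counterpart of that work. Finiteness under quasi-analyticity conditions, as in part 2 of the Corollary, is known (see [3,5]). The constructions for (c) and for Theorem \ref{T3} use the Liv\v sic characteristic function, as in [10].

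Statement (b) needs a different idea. A diagonal perturbation changes, to first order, only the odd part of the perturbation determinant, so the inverse problem is overdetermined. We first build a long absorbing layer and then correct it by a small tail. We do not know whether (b) and (c) can be achieved by one matrix, nor whether the last assertion of Theorem \ref{T2} holds without the assumption $Z\subset\D_+$.

Section 2 gives the necessary conditions, and Section 3 treats zero sets. Theorem \ref{T2} is proved in Sections 4 and 5, and the results on limit sets in Section 6. The Appendix contains the potential theory behind condition (i).

\section{Perturbation determinants and their boundary zeros.}

For $\gamma\ge0$ let $\mathcal C^\gamma$ be the Banach algebra of functions on $\T$ with the norm
$$\|g\|_\gamma=\sum_{n\in\mathbb Z}|\hat g(n)|e^{\gamma\omega(|n|)},$$
and let $\A^\gamma$ be its analytic subalgebra. For $\gamma>0$ they embed in $C^\infty$, and $\A_\omega=\bigcup_{\gamma>0}\A^\gamma$. Put $\mathcal C_\omega=\bigcup_{\gamma>0}\mathcal C^\gamma$. The maximal ideal spaces of $\mathcal C^\gamma$ and $\A^\gamma$ are $\T$ and $\overline\D$. Hence two functions in $\A^\gamma$ without common zeros in $\overline\D$ generate the unit ideal, and a zero-free function in $\mathcal C^\gamma$ with winding number $0$ has a logarithm in $\mathcal C^\gamma$.

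Suppose $g$ is analytic and $|\hat g(n)|\le Ce^{-2\gamma\omega(n)}$. Then the $n$-th Taylor coefficient of $(g(z)-g(t))/(z-t)$, $|t|\le1$, and that of the quotient of $g$ by any of its inner divisors, are at most
\begin{equation}\label{div}
\sum_{k\ge n}|\hat g(k)|\le C'e^{-\gamma\omega(n)}.
\end{equation}
So these operations preserve $\A_\omega$, with uniform bounds. Likewise $\mathcal C_\omega$ is preserved by division by $z-\zeta$ at a zero $\zeta\in\T$. We write
$$g^*(z)=g(1/z),\quad g^\#(z)=\overline{g(\bar z)},\quad\mu=z+z^{-1},\quad\W(f,y)=\frac{f^*y-fy^*}{z-z^{-1}}\ \text{ on }\T.$$

Put $v_n=2b_n$, $\rho_n=4a_nc_n$, $q_n=|v_n|+|\rho_n-1|$, and assume $\sum n\varepsilon_n<\infty$, so that $M=\sum(n+1)q_n<\infty$. Let $\Delta_n(z)$ be the perturbation determinant, at $\lambda(z)$, of $J$ with its first $n$ rows and columns deleted, and let $\Delta=\Delta_0$. We use the following facts from [3, Section 2]. The functions $\Delta_n$ lie in the disk algebra, $\Delta_n(0)=1$, and $\Delta_n\to1$ uniformly. The map $\lambda$ takes the zeros of $\Delta$ in $\D$ onto $\sigma_d(J)$, preserving multiplicities. The functions $\psi_n=z^n\Delta_n$ satisfy
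\begin{equation}\label{rec}
\psi_n=(\mu-v_n)\psi_{n+1}-\rho_n\psi_{n+2}.
\end{equation}

With $U_n=v_nz\Delta_{n+1}+(\rho_n-1)z^2\Delta_{n+2}$, equation \eqref{rec} reads
\begin{equation}\label{rec2}
\Delta_n-\Delta_{n+1}=z^2(\Delta_{n+1}-\Delta_{n+2})-U_n.
\end{equation}
Set $[l]=1+z^2+\dots+z^{2l-2}$. Any solution that tends to $1$ uniformly satisfies
\begin{equation}\label{volt}
\Delta_n-\Delta_{n+1}=-\sum_{k\ge n}z^{2(k-n)}U_k,\qquad\Delta_n=1-\sum_{k\ge n}[k-n+1]\,U_k.
\end{equation}

\begin{lemma}\label{exp}
The second equation in \eqref{volt} has only one bounded solution, and $\Delta=1+\sum_{j\ge1}\Delta^{[j]}$, where $\Delta^{[j]}$ is homogeneous of degree $j$ in $(v,\rho-1)$. For every nondecreasing $W>0$, with $\|g\|_W=\sum|\hat g(n)|W(n)$,
$$\|\Delta^{[j]}\|_0\le\frac{M^j}{j!},\qquad\|(1-z^2)\Delta^{[j]}\|_W\le\frac{2M^{j-1}}{(j-1)!}\sum_kq_kW(2k+4).$$
In particular $(1-z^2)\Delta\in C^1(\overline\D)$, and $\Delta\in\A_\omega$ if $J\in\PP_\omega$.
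\end{lemma}

\begin{proof}
Iterate \eqref{volt}. The $j$-th term is a sum over $k_1<\dots<k_j$ of polynomials
$$\pm x_{k_1}\cdots x_{k_j}\,z^m\,[l_1]\cdots[l_j],\qquad x_k\in\{v_k,\rho_k-1\},\quad 1\le l_i\le k_i+1,$$
of degree at most $2k_j+2$. Since $\|[l]\|_0=l$, we get the first bound, and the remainder of the iteration tends to $0$. The second bound follows from $\|(1-z^2)[l_j]\|_0=2$. For the last assertion take $W(n)=n+1$ and $W=e^{\gamma\omega}$, and use \eqref{div}.
\end{proof}

\begin{proposition}\label{nec}
If $\sum n\varepsilon_n<\infty$, then the zero sequence of $\Delta$ satisfies {\rm(ii)}. In particular, $\pm1\notin E_J$.
\end{proposition}

\begin{proof}
If $\rho_n=0$, then by \eqref{rec} $\Delta$ is $\Delta_{n+1}$ times a polynomial. So we may assume that all $\rho_n\ne0$. Then $\varkappa_n=\rho_0\cdots\rho_{n-1}\to\varkappa\ne0$. By \eqref{rec}, $\W(\psi_n,\psi_{n+1})=\rho_n\W(\psi_{n+1},\psi_{n+2})$, so $\W(\psi_0,\psi_1)=\varkappa$ on $\T\setminus\{\pm1\}$. Hence $\Delta$ cannot vanish at both $\zeta$ and $\bar\zeta$ when $\zeta\ne\pm1$.

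Suppose $\Delta(1)=0$; what follows is a version of a known threshold estimate (cf.\ [11]). For $|z|<1$ the quantities $w_n=\psi_n(z)\psi_{n+1}(1)-\psi_n(1)\psi_{n+1}(z)$ tend to $0$, and
$$w_n=(\mu-2)\psi_{n+1}(z)\psi_{n+1}(1)+\rho_nw_{n+1}.$$
With $g_n=\varkappa_n\Delta_{n+1}(z)\Delta_{n+1}(1)$ this gives
$$\frac{\Delta(z)\Delta_1(1)}{1-z}=(1-z)\sum_{n\ge0}z^ng_n=g_0+\sum_{n\ge1}z^n(g_n-g_{n-1}).$$
By \eqref{volt}, $|\Delta_n-\Delta_{n+1}|\le C\sum_{k\ge n}q_k$, so the last series converges uniformly in $\overline\D$. As $z\to1$, the right side tends to $\lim g_n(1)=\varkappa\ne0$. Thus $\Delta$ has no zeros in $\D$ near $1$. For the point $-1$, change the signs of $z$ and $v_n$.
\end{proof}

\section{Zero sets in weighted classes of analytic functions.}

Call $Z\subset\D\setminus\{0\}$ a {\it zero sequence} if a nonzero function in $\A_\omega$ vanishes on $Z$ with at least the prescribed multiplicities. Call a closed set $F\subset\T$ {\it flat} if a nonzero function in $\A_\omega$ vanishes on $F$ with all its derivatives. The next statement is proved in the Appendix.

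\begin{proposition}\label{crit}
$Z$ is a zero sequence if and only if it satisfies {\rm(i)}.
\end{proposition}

\begin{lemma}\label{baire}
Let $X$ be a complex Banach space, $\Lambda:X\to C^1(\T)$ a bounded linear map, and $Y\subset\T$ an open set. Suppose that for each $\zeta\in Y$ the functional $x\mapsto(\Lambda x)(\zeta)$ is nonzero. Then $\Lambda x$ has no zeros in $Y$ for a residual set of $x$.
\end{lemma}

\begin{proof}
Cover $Y$ by countably many closed arcs $K$, on each of which some $\Lambda e$ has no zeros. The set of $x$ with $\Lambda x\ne0$ on $K$ is open. It is dense, because $\Lambda(x+se)$ has a zero on $K$ only if $s$ lies on the $C^1$ curve $-(\Lambda x/\Lambda e)(K)$.
\end{proof}

\begin{lemma}\label{exact}
For every zero sequence $Z$ there is $f\in\A_\omega$ whose zeros in $\D$ are exactly $Z$, with multiplicities, and whose zeros on $\T$ are exactly $Z'$.
\end{lemma}

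\begin{proof}
Choose $\gamma>0$ so that the closed ideal $X\subset\A^\gamma$ of functions vanishing on $Z$, with multiplicities, is nonzero. The set $H\subset\overline\D$ of its common zeros is the spectrum of $z$ in $\A^\gamma/X$. It is countable in $\D$ and has measure zero on $\T$.

Suppose $\zeta\in H\cap\T\setminus Z'$. Some small circle centered at $\zeta$ misses $H$ and encloses no point of $Z$. The corresponding Riesz idempotent is represented by a function $p\in\A^\gamma$ with $p(\zeta)=1$, $p=0$ on $Z$, and $p-p^m\in X$ for all $m\ge1$. Then $p$ vanishes at each $z_k$ with the required multiplicity, so $p\in X$. This contradicts $p(\zeta)=1$.

Now Lemma \ref{baire} gives $g\in X$ without zeros on $\T\setminus Z'$. Let $f$ be the outer part of $g$ times the Blaschke product with zeros $Z$. Then $f\in\A_\omega$ by \eqref{div}, and $|f|=|g|$ on $\T$.
\end{proof}

\begin{lemma}\label{flat}
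A closed set $F\subset\T$ is flat if and only if $F=Z'$ for a zero sequence $Z$. If $F\subset\{\im z>0\}$, one can take $Z\subset\D_+$.
\end{lemma}

\begin{proof}
By Taylor's formula, a function in $\A_\omega$ vanishes to infinite order at each accumulation point of its zeros [3, Lemma 3.3].

Conversely, let $0\ne g_0\in\A^{2\gamma}$ vanish to infinite order on $F\ne\emptyset$. Consider all $g$ that vanish to infinite order on $F$ and satisfy $\sum n^m|\hat g(n)|e^{\gamma\omega(n)}<\infty$ for every $m$. This class contains $g_0$ and is preserved by division by $z-\zeta$, $\zeta\in F$. Let $\zeta_k$ run through a countable dense subset of $F$, taking each value infinitely often. Put $z_k=(1-\eta_k)\zeta_k$ and
$$g_k=g_{k-1}\frac{z-z_k}{z-\zeta_k}=g_{k-1}+\eta_k\zeta_k\frac{g_{k-1}}{z-\zeta_k}.$$
Choose $0<\eta_k<\eta_{k-1}/2$, $\eta_0=1$, successively so small that $\|g_k-g_{k-1}\|_\gamma<2^{-k-1}\|g_0\|_\gamma$. The limit of $g_k$ is nonzero and vanishes on $Z=\{z_k\}$, and $Z'=F$.
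\end{proof}

Conditions of the following type go back to [12] and [8].

\begin{lemma}\label{metric}
Let $\omega(t)=t^\beta$, $\beta<\frac12$. A closed null set $F\subset\T$ whose complementary arcs satisfy $\sum|l_j|^{\tau_\beta}\log^2|l_j|<\infty$ is flat.
\end{lemma}

\begin{proof}
Note that $\tau_\beta=1-\alpha$. Let $d_F=\dist(\cdot,F)$, $\phi(r)=r/\log^2(8/r)$, and
$$\Omega=\{t\zeta:\ \zeta\in\T,\ 0\le t<e^{\phi(d_F(\zeta))}\}.$$
For $\zeta_0\in F$, the Jordan domain $\Omega$ lies in the domain built in the same way from $\{\zeta_0\}$. The latter is Dini-smooth, so its conformal map onto $\D$ is bi-Lipschitz [13, Theorem 3.5]. By the maximum principle, $\hm_\Omega\{|z-\zeta_0|\le r\}\le Cr$, uniformly in $\zeta_0\in F$. A covering argument gives
$$\hm_\Omega\{z:d_F(z/|z|)\le r\}\le C\,|\{\zeta\in\T:d_F(\zeta)\le r\}|.$$
Hence $\int(\log|z|)^{-\alpha}d\hm_\Omega\le C\int_\T\phi(d_F)^{-\alpha}|d\zeta|<\infty$, and $\Omega$ is an $\omega$-domain. Since $G_\Omega$ vanishes on $F$, there is $Z\subset\D$ with $Z'=F$ and $\sum G_\Omega(z_k)<\infty$. Apply Proposition \ref{crit} and Lemma \ref{flat}.
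\end{proof}

\noindent{\bf Remark.} For $\omega(t)=t^\beta$, $\beta<\frac12$, the class $\A_\omega$ is the analytic Gevrey class of order $\alpha$. Hru\v s\v cev's theorem [8] (see also [14]) states that $F$ is flat if and only if $d_F^{-\alpha}$ has a majorant $u\in L^1(\T)$ with
$$\int_{\T\setminus l_\zeta}\frac{u(t)}{|t-\zeta|^2}\,|dt|\le Cu(\zeta)^{1+1/\alpha},\qquad\zeta\in\T\setminus F,$$
where $l_\zeta$ is the complementary arc containing $\zeta$. So the limit sets for $\PP(\beta)$ are exactly the compact sets $E\subset(-1,1)$ for which $F=\hat E$ has this property. We do not use this criterion below.

\section{The inverse problem for complex Jacobi matrices.}

Let $m$ be analytic near $z=0$ with $m(0)=0$, and write $m=\sum_{j\ge0}s_j\mu^{-j-1}$. Suppose that all Hankel determinants $\det(s_{i+j})_{i,j=0}^n$ are nonzero. Then $m$ has an infinite $J$-fraction [15, Theorem 51.1]:
\begin{equation}\label{Jfr}
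m_0=m/s_0,\qquad 1/m_n=\mu-v_n-\rho_nm_{n+1},\qquad m_n=z+O(z^2),\quad\rho_n\ne0.
\end{equation}
If $s_j$ are the moments of a positive measure on $\mathbb R$ with infinite support, then $v_n\in\mathbb R$ and $\rho_n>0$.

The next lemma is a result of Baxter's type (cf.\ [16,17]), proved through a Marchenko equation. The B\'ezout identity in the proof allows $f$ to vanish on the circle.

\begin{lemma}\label{inv}
Let $f,y\in\A_\omega$ have no common zeros in $\overline\D$, with $f(0)\ne0=y(0)$. Suppose that $\W(f,y)$ has no zeros on $\T$ and that $m=y/f$ has an expansion \eqref{Jfr}. Then the matrix $J$ with $b_n=v_n/2$ and $a_n=c_n=\sqrt{\rho_n}/2$ (principal branch) belongs to $\PP_\omega$, and $\Delta$ is $f$ times a function without zeros in $\overline\D$.
\end{lemma}

\begin{proof}
The function $\W(f,y)\in\mathcal C_\omega$ is invariant under $z\mapsto1/z$. So its winding number is $0$, and $\log\W(f,y)=\ell+\ell^*$ with $\ell\in\A_\omega$. Let $\psi_0,\psi_1$ be the constant multiples of $fe^{-\ell}$, $ye^{-\ell}$ with $\psi_0(0)=\psi_1'(0)=1$. Then $\W(\psi_0,\psi_1)$ is constant.

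Define $\psi_n$ by \eqref{rec}. By \eqref{Jfr}, $\psi_{n+1}=m_n\psi_n$ near $0$. Hence $\psi_n=z^n\tilde\Delta_n$ with $\tilde\Delta_n\in\A_\omega$ and $\tilde\Delta_n(0)=1$.

Choose $g_0,g_1\in\A_\omega$ with $g_0\psi_0+g_1\psi_1=1$, and put $\Phi=g_0\psi_0^*+g_1\psi_1^*\in\mathcal C_\omega$. On $\T$,
$$\psi_n^*-\Phi\psi_n=g_0(\psi_n^*\psi_0-\psi_n\psi_0^*)+g_1(\psi_n^*\psi_1-\psi_n\psi_1^*).$$
For $n\ge2$, $\psi_n$ is a combination of $\psi_0$ and $\psi_1$ whose coefficients are polynomials in $\mu$ of degree less than $n$. So each bracket is $z-z^{-1}$ times such a polynomial. Multiplying by $z^n$, we see that $\tilde\Delta_n^*-z^{2n}\Phi\tilde\Delta_n$ is analytic in $\D$. If $P_-$ is the projection onto the negative frequencies, this means that
$$\tilde\Delta_n^*-1=P_-\bigl(P_-(z^{2n}\Phi)\,\tilde\Delta_n\bigr).$$
Therefore
$$\|\tilde\Delta_n-1\|_0\le\eta_n\|\tilde\Delta_n\|_0,\qquad\eta_n=\sum_{k>2n}|\hat\Phi(-k)|\le Ce^{-\gamma\omega(n)},$$
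for some $\gamma>0$. Thus $\|\tilde\Delta_n-1\|_0\le2\eta_n$ for large $n$.

The functions $\tilde\Delta_n$ satisfy \eqref{rec2}. Comparing the coefficients of $z$ and $z^2$ there, we get $q_n\le C\eta_n$. Hence $J\in\PP_\omega$. By \eqref{volt} and Lemma \ref{exp}, $\tilde\Delta_n=\Delta_n$. In particular, $\Delta=\psi_0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{T2}, except for the last assertion.}
Necessity follows from Lemma \ref{exp} and Propositions \ref{nec} and \ref{crit}. Assume (i) and (ii). By Proposition \ref{crit} and Lemma \ref{exact}, there is $f\in\A^\gamma$, $\gamma>0$, with $f(0)=1$, whose zeros in $\overline\D$ are exactly $Z\cup Z'$. We claim that a residual set of $y\in z\A^\gamma$ satisfies the hypotheses of Lemma \ref{inv}.

First, $y(z_k)\ne0$ is an open dense condition for each $k$. Second, for each $n$ the map $y\mapsto(s_0,\dots,s_{2n})$ is linear, continuous and onto. So the nonvanishing of each Hankel determinant is an open dense condition. Third, by (ii), $f(\zeta)$ and $f(\bar\zeta)$ never vanish together, and $f(\pm1)\ne0$. Since $\W(f,y)=fy'-f'y$ at $\pm1$, the functional $y\mapsto\W(f,y)(\zeta)$ is nonzero for every $\zeta\in\T$. By Lemma \ref{baire}, $\W(f,y)$ has no zeros on $\T$ for a residual set of $y$. This also excludes common zeros of $f$ and $y$ on $\T$. Lemma \ref{inv} now gives the required $J$.

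Suppose next that $Z\subset\D_+$, so that all zeros of $f$ in $\overline\D$ have $\im z>0$. The function $f/f^\#$ is $C^1$ on $\overline\D_+$ and unimodular on $[-1,1]$, so $|f/f^\#|\le1+C\im z$ there. Put $u=fe^{iKz}$ with a large $K>0$. Then $\Theta=u/u^\#$ satisfies $|\Theta|\le e^{-\im z}$ on $\overline\D_+$. Let
$$g=\frac{u+u^\#}2,\qquad y=\frac{u-u^\#}{2i},\qquad\text{so that}\quad\frac yg=i\,\frac{1-\Theta}{1+\Theta}.$$
The function $y/g$ vanishes at $0$, is real on the real axis near $0$, and has positive imaginary part on $\overline\D_+\setminus[-1,1]$. Hence $y/g=\int(\mu-x)^{-1}d\nu(x)$, where $\nu$ is a positive measure with compact infinite support. Its $J$-fraction has $v_n\in\mathbb R$ and $\rho_n>0$. Since $u/y=g/y+i$, the $J$-fraction of $y/u$ differs from it only in $v_0$.

The functions $u$ and $y$ have no common zeros, because $u$ and $u^\#$ have none. On the open upper semicircle,
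$$\W(u,y)=\frac{|u^\#|^2(1-|\Theta|^2)}{4\im z}\ge\mathrm{const}>0,$$
and this bound extends to $\T$ by symmetry and continuity. Lemma \ref{inv}, applied to $u$ and $y$, gives a matrix of the form (c). \hfill$\square$

\section{Discrete Schr\"odinger operators.}

In this section $\rho_n\equiv1$. We split the potential into a head $v_0,\dots,v_{L-1}$ and a tail $v_L,v_{L+1},\dots$. Define polynomials in $\mu$ by
$$\varphi_0=0,\qquad\varphi_1=1,\qquad\varphi_{n+2}=(\mu-v_n)\varphi_{n+1}-\varphi_n,$$
and put $r_n=\varphi_{n+1}/\varphi_n$. Since $\psi_n\varphi_{n+1}-\psi_{n+1}\varphi_n$ does not depend on $n$,
\begin{equation}\label{split}
\Delta=z^L(\varphi_{L+1}\Delta_L-z\varphi_L\Delta_{L+1}).
\end{equation}
Here $\varphi_L,\varphi_{L+1}$ depend only on the head, and $\Delta_L,\Delta_{L+1}$ only on the tail.

We first construct a head that absorbs almost perfectly near a given arc. The iteration in the proof is the one used to obtain exponential accuracy in averaging theory (cf.\ [18]).

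\begin{lemma}\label{head}
Let $I\subset\T\cap\{\im z>0\}$ be a closed arc. There is $c>0$ such that for every small $\delta>0$ one can find $L$ and a head with
$$\varphi_L\ne0,\qquad|r_L-z|\le\exp(-c\,\delta^{-4/3})\qquad\text{whenever }\dist(z,I)\le4\delta.$$
\end{lemma}

\begin{proof}
Put $h=\delta^{4/3}$, $L=\lceil h^{-5/3}\rceil$, $V(x)=12e^{-x^2}$, and $v_n=-iV(nh)$ for $n<L$. Fix $z$ with $\dist(z,I)\le4\delta$. All constants below are independent of $z$ and $\delta$.

Let $\xi(w)$ be the root of $\xi+\xi^{-1}=w$ with $\im\xi>0$. It is analytic off the real rays $|w|\ge2$, it satisfies $|\xi(w)|\ge1$ for $\im w\ge0$, and $\xi(\mu)=z$. Let $X$ be the rectangle $\mu(I)+i[0,12]$. Choose $\eta>0$ and $K\ge1$ so that $\xi$ is analytic and $|\xi|,|\xi'|\le K$ in the $4\eta$-neighborhood of $X$. Choose $0<d<1$ so that $|V(x)-V(\operatorname{Re}x)|\le\eta$ for $|\im x|<d$. Then $\mu+iV(x)$ is within $2\eta$ of $X$ in this strip.

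{\it Step 1: an approximate solution.} Write $\partial_hg(x)=g(x+h)-g(x)$, and define
$$t_{-1}=0,\qquad t_{k+1}=\xi(\mu+iV-\partial_ht_k).$$
Let $\Pi_k=\{|\im x|<d-2Khk\}$ and $k_0=\lfloor d/(4Kh)\rfloor$. We claim that for $0\le k\le k_0$ the function $t_k$ is analytic in $\Pi_k$ and
\begin{equation}\label{iter}
|\partial_ht_k-\partial_ht_{k-1}|\le2^{-k}C_0h\quad\text{in }\Pi_k.
\end{equation}
For $k=0$ this holds because $V'$ is bounded in $\Pi_0$. If it holds up to $k$, then $|\partial_ht_k|\le2C_0h\le\eta$ in $\Pi_k$. So $t_{k+1}$ is defined there, and $|t_{k+1}-t_k|\le2^{-k}KC_0h$. Cauchy's estimate then gives \eqref{iter} for $k+1$.

Put $\tilde r_n=t_{k_0}(nh)$. By \eqref{iter}, with some $c_1>0$,
\begin{equation}\label{appr}
\tilde r_{n+1}=\mu+iV(nh)-1/\tilde r_n+e_n,\qquad|e_n|\le e^{-c_1/h}.
\end{equation}
For real $x$ the argument of $\xi$ is within $C\delta$ of $X$, so $|\tilde r_n|\ge1-C\delta$. The numbers $\theta_k=\sup_{x\ge Lh}|t_k(x)-z|$ satisfy $\theta_0\le KV(Lh)$ and $\theta_{k+1}\le K(V(Lh)+2\theta_k)$. Since $Lh\ge h^{-2/3}$,
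$$|\tilde r_L-z|\le(3K)^{k_0+1}V(Lh)\le e^{-1/h}.$$

{\it Step 2: comparison with $r_n$.} We have $r_1=\mu-v_0$ and $r_{n+1}=\mu-v_n-1/r_n$. By \eqref{appr},
$$|r_{n+1}-\tilde r_{n+1}|\le\frac{|r_n-\tilde r_n|}{|r_n\tilde r_n|}+e^{-c_1/h}.$$
For $n\le n_1=\lfloor1/h\rfloor$ we have $|\mu-v_n|\ge4$. By induction $|r_n|\ge3$, so $|r_n\tilde r_n|\ge2$ in this range. Hence $|r_{n_1}-\tilde r_{n_1}|\le e^{-c_2/h}$ with some $0<c_2\le c_1$.

For $n\ge n_1$, as long as $|r_n-\tilde r_n|\le\delta$, we have $|r_n\tilde r_n|^{-1}\le1+C\delta$. Since $\delta L=O(h^{-11/12})$, induction gives
$$|r_n-\tilde r_n|\le(L+1)e^{C\delta L}e^{-c_2/h}\le e^{-c_2/(2h)}\le\delta,\qquad n_1\le n\le L.$$
This proves the bound for $r_L-z$, and $\varphi_L=r_1\cdots r_{L-1}\ne0$.
\end{proof}

Let $Z\subset\D_+$ satisfy (i) and (ii). We may assume that $Z$ is infinite, since otherwise $J_0$ will do. Take $f$ from Lemma \ref{exact}, and $\gamma>0$ with $|\hat f(n)|\le Ce^{-8\gamma\omega(n)}$. Fix closed arcs $I_0,I$ in $\{\im z>0\}$, symmetric about the imaginary axis, with $Z'\subset\operatorname{int}I_0$ and $I_0\subset\operatorname{int}I$. For small $\delta$, take the head given by Lemma \ref{head}. Let $B_\delta$ be the finite Blaschke product with the zeros $z_k$, $|z_k|<1-\delta$, and put
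$$f_\delta=f/B_\delta,\qquad S_0=\{t\zeta:\ \zeta\in I_0,\ 1-\delta\le t\le1\}.$$

\begin{lemma}\label{interp}
There are $Q\in\A^\gamma$ and a function $H$, continuous on $S_0$ and analytic inside, such that
$$r_L-z=Q+f_\delta H\quad\text{on }S_0,\qquad\|Q\|_\gamma+\max_{S_0}|H|\to0\quad(\delta\to0).$$
\end{lemma}

\begin{proof}
Let $\Gamma$ be the boundary of $\{t\zeta:\zeta\in I,\ |t-1|\le2\delta\}$. For $t\in\Gamma$ we construct $R_t,h_t\in\A^\gamma$, piecewise continuous in $t$, with
\begin{equation}\label{res}
(t-z)R_t=1-f_\delta h_t,\qquad\|R_t\|_\gamma+\|h_t\|_\gamma\le e^{C/\delta}.
\end{equation}

On the outer arc take $R_t=(t-z)^{-1}$ and $h_t=0$. The bound holds because $\omega(n)=O(\sqrt n)$.

On the inner arc take
$$R_t=\frac{f_\delta(t)-f_\delta(z)}{(t-z)f_\delta(t)},\qquad h_t=\frac1{f_\delta(t)}.$$
By \eqref{div}, applied twice, $\|R_t\|_\gamma\le C/|f_\delta(t)|$. The function $f_\delta$ has no zeros in $|z|<1-\delta$, it is bounded by $\|f\|_\infty$, and $|f_\delta(0)|\ge|f(0)|>0$. So Harnack's inequality gives $|f_\delta(t)|\ge e^{-C/\delta}$.

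At an endpoint $t_0$ of $I$ we have $|f_\delta(t_0)|=|f(t_0)|>0$, so the same formulas give $R_{t_0},h_{t_0}$ bounded uniformly in $\delta$. On the radial side through $t_0$, let $R_t,h_t$ be these two functions divided by $1+(t-t_0)R_{t_0}$. For small $\delta$ this divisor is close to $1$ in $\A^\gamma$, and \eqref{res} follows.

Now put
$$Q=\frac1{2\pi i}\int_\Gamma(r_L(t)-t)R_t\,dt,\qquad H(z)=\frac1{2\pi i}\int_\Gamma\frac{(r_L(t)-t)h_t(z)}{t-z}\,dt,$$
where $r_L(t)$ is the value of $r_L$ at $z=t$. The identity follows from \eqref{res} and Cauchy's formula. Since $\dist(S_0,\Gamma)\ge\delta$, both norms are at most $C\delta^{-1}\exp(C/\delta-c\,\delta^{-4/3})$.
\end{proof}

\noindent{\it Proof of the last assertion of Theorem \ref{T2}.}
We choose a small number $s_0$, then $\delta$, and finally a complex parameter $s$. Constants depend on none of them.

{\it Step 1: the tail.} Encode the tail by $u=\sum_{k\ge0}v_{L+k}z^{2k+2}$. Let $u$ range over the space $\mathcal E$ of even functions in $\A^\gamma$ that vanish at $0$. Every $u\in\mathcal E$ gives an operator in $\PP_\omega$. Write $D_0(u)=\Delta_L$ and $D_1(u)=\Delta_{L+1}$; these maps do not depend on $L$.

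By Lemma \ref{exp}, $D_0$ and $D_1$ are holomorphic maps from $\mathcal E$ to $\A^0$, and $(1-z^2)D_0$ and $(1-z^2)D_1$ are holomorphic maps to $\A^\gamma$. All four are bounded on bounded sets. We have $D_0(0)=D_1(0)=1$, and by \eqref{volt} the linear part of $z(D_1-D_0)$ is $u$. Put
$$N(u)=(1-z^2)\bigl(zD_1-(z+Q)D_0-u\bigr).$$
On the ball $\|u\|_\gamma\le R\le1$ we then have $\|N(u)\|_\gamma\le C(R^2+\|Q\|_\gamma)$, and $N$ has Lipschitz constant at most $C(R+\|Q\|_\gamma)$.

The zeros of $p(z)=z^2(1-z^2)f(-z)$ in $\overline\D$ have $\im z\le0$, and those of $f$ have $\im z>0$. So $g_0f+g_1p=1$ for some $g_0,g_1\in\A^\gamma$. Define $P:\A^\gamma\to\mathcal E$ by
$$(Pb)(z)=z^2\bigl(g_1(z)f(-z)b(z)+g_1(-z)f(z)b(-z)\bigr).$$
Then $(1-z^2)Pb=b-f\,Tb$, where $T$ is a bounded linear operator on $\A^\gamma$.

Let $\chi(z)=z^2f(z)f(-z)\in\mathcal E$. Take $\delta$ so small that $\|Q\|_\gamma+\max_{S_0}|H|\le s_0^2$ and $|r_L-z|\le s_0$ on $I_0$. For small $s_0$ and $|s|<s_0$, the equation
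\begin{equation}\label{fix}
u=s\chi-PN(u)
\end{equation}
has a solution $u(s)$ in the ball of radius $(\|\chi\|_\gamma+1)s_0$, by the contraction principle. This solution is holomorphic in $s$, and $\|N(u(s))\|_\gamma\le Cs_0^2$. From now on $u=u(s)$ and $s_0/2<|s|<3s_0/4$.

{\it Step 2: zeros near $I_0$.} By \eqref{fix}, $(1-z^2)u+N(u)=f\,(sp+TN(u))$. Together with \eqref{split} and Lemma \ref{interp}, this gives on $S_0$
\begin{equation}\label{fact}
\Delta=-\frac{z^L\varphi_L}{1-z^2}\,f_\delta\,\Bigl[B_\delta\bigl(sp+TN(u)\bigr)-(1-z^2)HD_0\Bigr].
\end{equation}
On $I_0$ we have $|B_\delta|=1$, and $|p|$ is bounded below. So the bracket has modulus at least $cs_0-Cs_0^2>0$ there, with some $c>0$. Hence, in a neighborhood of $I_0$ in $S_0$, the functions $\Delta$ and $f_\delta$ have the same zeros with the same multiplicities.

{\it Step 3: the rest of the circle.} Uniformly on $\T$ we have $D_0=1+O(s_0)$ and
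$$m_s:=zD_1/D_0=z+s\chi+O(s_0^2),\qquad\Delta=z^LD_0\,(\varphi_{L+1}-m_s\varphi_L).$$
The estimates hold for all $|s|<s_0$. The polynomials $\varphi_L$ and $\varphi_{L+1}$ have no common zeros. So at a zero of $\Delta$ on $\T$ we must have $\varphi_L\ne0$ and $m_s=r_L$.

This is impossible on the conjugate arc $\bar I_0$. Indeed, $r_L$ depends only on $\mu$, so $r_L=\bar z+O(s_0)$ there, while $m_s=z+O(s_0)$.

On $Y=\T\setminus(I_0\cup\bar I_0\cup\{\pm1\})$ the function $|\chi|$ is bounded below, because $-I_0=\bar I_0$. By Cauchy's estimate, $\partial_sm_s=\chi+O(s_0)\ne0$ on $Y$. Also $m_s(\zeta)$ is $C^1$ in $(s,\zeta)$ for $\zeta\in Y$. By the implicit function theorem, the values of $s$ for which $m_s=r_L$ somewhere on $Y$ lie on countably many $C^1$ curves. Choose $s$ off these curves.

Then $\Delta$ has no zeros on $\T\setminus(I_0\cup\{\pm1\})$. By Proposition \ref{nec} and Step 2, its zeros in $\D$ can accumulate only on $Z'$, and near $Z'$ they coincide with $Z$. \hfill$\square$

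\section{Limit sets.}

\noindent{\it Proof of Theorem \ref{T1}.} The case $E=\emptyset$ is trivial, and (b) and (c) each imply (a).

Assume (a). Then $\pm1\notin E$ by Proposition \ref{nec}. For each $\zeta\in\hat E$, the zeros of $\Delta$ accumulate at $\zeta$ or at $\bar\zeta$. So $\Delta\Delta^\#\in\A_\omega$ vanishes to infinite order on $\hat E$, which is (d).

Assume (d). Lemma \ref{flat} gives a zero sequence $Z\subset\D_+$ with $Z'=\hat E$. By Proposition \ref{crit} it satisfies (i), which implies (e). It also satisfies (ii), so Theorem \ref{T2} gives (b) and (c).

Finally, (e) allows us to choose $Z$ with $Z'=\hat E$ and $\sum G_\Omega(z_k)<\infty$. Then (d) follows from Proposition \ref{crit} and Lemma \ref{flat}. \hfill$\square$

\medskip
\noindent{\it Proof of the Corollary.}
1. The first statement follows from Lemma \ref{metric} and Theorem \ref{T1}. For the second, take the symmetric Cantor set in $[-\frac12,\frac12]$ whose $n$-th generation consists of $2^n$ intervals of length $\ell_n$, where $2^n\ell_n^{\tau_\beta}=(n+1)^{-4}$. It satisfies the summability condition. Its Hausdorff dimension is $\lim n\log2/\log(1/\ell_n)=\tau_\beta$. Theorem A then gives $\tau(E)=\tau_\beta$.

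2. We use Korenblum's theorem [19] (see also [20]). The class of analytic functions with $\sup_\D|f^{(n)}|\le C_fM_n$, $n\ge0$, contains a nonzero function with a zero of infinite order on $\T$ if and only if
$$\int_1^\infty r^{-3/2}\log T(r)\,dr<\infty,\qquad T(r)=\sup_nr^n/M_n.$$
Take $M_n=\sup_{r\ge1}r^ne^{-\gamma\omega(r)}$. By convexity, $\log T(r)=\gamma\omega(r)+O(\log r)$, and an index $n\le\gamma\omega(r)$ suffices for the lower bound. With Cauchy's inequalities this shows that the union of these classes over $\gamma>0$ is $\A_\omega$. So a point of $\T$ is flat if and only if $\int_1^\infty\omega(t)t^{-3/2}dt<\infty$. Apply Theorem \ref{T1}.

3. If $\sum n\varepsilon_n<\infty$, then $\pm1\notin E_J$. By Lemma \ref{exp}, the nonzero analytic function $(1-z^2)^2\Delta\Delta^\#$ is Lipschitz on $\overline\D$, and it vanishes on $\hat E_J$. Since the logarithm of its modulus is integrable on $\T$, we get the stated condition.

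Conversely, under this condition $\log\dist(\cdot,\hat E)\in L^1(\T)$. By [21] there is then a nonzero analytic $f\in C^\infty(\overline\D)$ that vanishes to infinite order on $\hat E$. Choose $N_1\ge1$ and $N_{j+1}\ge2N_j$ so that $|\hat f(n)|\le(1+n)^{-j}$ for $n\ge N_j$. Put $\omega(t)=\sum_j\log(1+t/N_j)$. For $N_j\le t<N_{j+1}$ we have $\omega(t)\le j\log(1+t)+2$. So $\omega$ is a weight and $f\in\A_\omega$. Apply Theorem \ref{T1}. \hfill$\square$

\medskip
\noindent{\it Proof of Theorem \ref{T3}.} Let $E\ne\emptyset$. Choose points $\lambda_k$ with $\im\lambda_k>0$ and $|\operatorname{Re}\lambda_k|<1$ that accumulate exactly on $E$ and satisfy $\sum\im\lambda_k/(1-|\operatorname{Re}\lambda_k|)\le\frac12$. Let $z(\lambda)\in\D$ be the inverse of $\lambda(z)$. For $\im\lambda>0$ put
$$\Theta(\lambda)=e^{-iz(\lambda)}\prod_k\frac{\lambda-\lambda_k}{\lambda-\bar\lambda_k},\qquad m=i\,\frac{1-\Theta}{1+\Theta}.$$
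Then $|\Theta|<1$ and $\Theta(\infty)=1$. On the real rays $|\lambda|>1$, the function $\Theta$ is analytic and unimodular with $|\arg\Theta|\le2$. Hence $m=\int(x-\lambda)^{-1}d\nu(x)$ for a finite positive measure $\nu$ on $[-1,1]$.

Since $|\Theta(x+i0)|=\exp(-\sqrt{1-x^2})$ almost everywhere on $(-1,1)$, the density of $\nu$ is at least $\mathrm{const}\cdot\sqrt{1-x^2}$. A measure on $[-1,1]$ in the Szeg\H o class has a Jacobi matrix $J_\nu$ with $J_\nu-J_0$ Hilbert--Schmidt [22, Theorem 1]. Add $i\nu(\mathbb R)$ to the entry $b_0$ of $J_\nu$. The eigenvalues of the new matrix off $[-1,1]$ are the zeros of $1+im$. There are none with $\im\lambda\le0$, since $\im m\le0$ there. In the upper half plane $1+im=2\Theta/(1+\Theta)$, and the zeros are the points $\lambda_k$. \hfill$\square$

\section{Appendix.}

We prove Proposition \ref{crit}. Necessity uses Dyn'kin's pseudoanalytic extension [23] and the $\bar\partial$-balayage of Borichev, Frank and Volberg [4, Section 2]. Throughout, $y=\log|z|$.

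\medskip
$1^0$. {\it Necessity.} Let $f$ vanish on $Z$, with $|\hat f(n)|\le Ce^{-3\gamma\omega(n)}$. We may assume $f(0)\ne0$. Take a smooth $\chi$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$, and put
$$\tilde f(z)=\hat f(0)+\sum_{n\ge1}\hat f(n)z^n\chi\Bigl(\frac{ny}{\gamma\omega(n)}\Bigr).$$
Since $|z|^n\le e^{\gamma\omega(n)}$ on the support of the $n$-th term, $\tilde f$ is a $C^1$ extension of $f$ to the plane.

The $n$-th term contributes to $\bar\partial\tilde f$ at most $Cne^{-2\gamma\omega(n)}$, and only where $\omega(n)/n\le2y/\gamma$. At such points $\omega^*(2y/\gamma)\le\omega(n)$, because $\omega(t)/t$ is nonincreasing. Hence
$$|\bar\partial\tilde f|\le Cg,\qquad g=\exp(-\gamma\omega^*(2y/\gamma))\ \text{ for }|z|>1,\qquad g=0\ \text{ on }\overline\D.$$

Let $\Omega$ be the component containing $\D$ of the open set
$$\{|z|<2\}\setminus\{|z|\ge1,\ |\tilde f|\le g\}.$$
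Put $q=\bar\partial\tilde f/\tilde f$ on $\Omega\setminus\overline\D$, and $q=0$ elsewhere. Then $q$ is bounded, so $q*\frac1{\pi z}$ is bounded and continuous. The function $\Psi=\tilde f\exp(-q*\frac1{\pi z})$ is analytic in $\Omega$ and continuous on $\overline\Omega$. It vanishes on $Z$, and $\Psi(0)\ne0$. Therefore $\sum G_\Omega(z_k)<\infty$ and $\int\log|\Psi|\,d\hm_\Omega>-\infty$. Since $|\Psi|\le Cg$ on $\partial\Omega$, the domain $\Omega$ is an $\omega$-domain.

\medskip
$2^0$. {\it Sufficiency.} Assume (i), and let $\gamma=1/C$, with $C$ from the definition of an $\omega$-domain. Let $U$ be the sum of three nonnegative functions on $\Omega$:
\begin{itemize}
\item the integral of $\gamma\omega^*(y/\gamma)$ against harmonic measure;
\item the sum of the Green functions with poles at the $z_k$;
\item a harmonic function tending to $+\infty$ at every irregular boundary point.
\end{itemize}
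The first two converge by Harnack's inequality. The third exists by the theorems of Kellogg and Evans, since the irregular points form a polar $F_\sigma$ set. Thus $U$ is superharmonic in $\Omega$ and harmonic off $Z$. At every boundary point, and for every $n$,
\begin{equation}\label{bdry}
\liminf U\ge\gamma\omega^*(y/\gamma)\ge\gamma\omega(n)-ny.
\end{equation}

We apply H\"ormander's theorem [24, Theorem 4.4.4]: if $\varphi$ is subharmonic in a bounded plane domain and $e^{-\varphi}$ is integrable near a point, then some analytic $f$ equals $1$ at that point and has $\int|f|^2e^{-\varphi}<\infty$. So there is $f$ analytic in $\Omega$ with $f(0)=1$ and $\int_\Omega|f|^2e^{2U}dA<\infty$. Integrability forces $f$ to vanish on $Z$ with the required multiplicities.

For $n\ge1$ put $\sigma=U+ny-\gamma\omega(n)$ and $\chi_n=\min(1,\max(0,-1-\sigma))$. By \eqref{bdry}, $\chi_n$ is a Lipschitz function with compact support in $\Omega\setminus Z$, and it equals $1$ near $0$. In $\Omega\setminus Z$, the Laplacian of $\sigma$ is the point mass $2\pi n$ at $0$. Hence
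$$\int|\nabla\chi_n|^2dA=-\int\nabla\chi_n\cdot\nabla\sigma\,dA=2\pi n.$$
Where $\nabla\chi_n\ne0$ we have $|z|^{-n}\le e^{2+U-\gamma\omega(n)}$. The Cauchy--Green formula and the Cauchy--Schwarz inequality now give
$$|\hat f(n-1)|=\frac1\pi\Bigl|\int_\Omega fz^{-n}\,\bar\partial\chi_n\,dA\Bigr|\le C\sqrt n\,e^{-\gamma\omega(n)}.$$
Thus $f\in\A_\omega$. \hfill$\square$

\section{References}
\begingroup\small\parindent=0pt

1. {\it Pavlov B.S.} On a nonselfadjoint Schr\"odinger operator I // Problems of Mathematical Physics. LGU, 1966. V.1. P.102--132.

2. {\it Pavlov B.S.} On a nonselfadjoint Schr\"odinger operator II // Problems of Mathematical Physics. LGU, 1967. V.2. P.135--157.

3. {\it Egorova I., Golinskii L.} On limit sets for the discrete spectrum of complex Jacobi matrices // arXiv:math/0502544.

4. {\it Borichev A., Frank R., Volberg A.} Counting eigenvalues of Schr\"odinger operators with fast decaying complex potentials // arXiv:1811.05591.

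5. {\it Sodin S.} On the number of zeros of functions in analytic quasianalytic classes // arXiv:1902.05016.

6. {\it Borichev A., Golinskii L., Kupin S.} A Blaschke-type condition and its application to complex Jacobi matrices // Bull. London Math. Soc. 2009. V.41. P.117--123.

7. {\it B\"ogli S.} Schr\"odinger operator with non-zero accumulation points of complex eigenvalues // arXiv:1605.09356.

8. {\it Hru\v s\v cev S.V.} Sets of uniqueness for the Gevrey classes // Ark. Mat. 1977. V.15. P.253--304.

9. {\it Hru\v s\v cev S.V.} Spectral singularities of dissipative Schr\"odinger operators with rapidly decreasing potential // Indiana Univ. Math. J. 1984. V.33. P.613--638.

10. {\it Arlinski\u\i\ Yu., Tsekanovski\u\i\ E.} Non-self-adjoint Jacobi matrices with rank one imaginary part // arXiv:math/0602033.

11. {\it Klaus M.} Low-energy behaviour of the scattering matrix for the Schr\"odinger equation on the line // Inverse Problems. 1988. V.4. P.505--512.

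12. {\it Korolevich V.S., Pogorelyi E.A.} On the zeros of analytic functions belonging to Gevrey classes // Math. Notes. 1974. V.15. P.514--517.

13. {\it Pommerenke Ch.} Boundary Behaviour of Conformal Maps. Springer, 1992.

14. {\it Noell A.} Peak sets and boundary interpolation sets for the unit disc: a survey // arXiv:1905.07441.

15. {\it Wall H.S.} Analytic Theory of Continued Fractions. Van Nostrand, 1948.

16. {\it Baxter G.} A convergence equivalence related to polynomials orthogonal on the unit circle // Trans. Amer. Math. Soc. 1961. V.99. P.471--487.

17. {\it Geronimo J.S.} A relation between the coefficients in the recurrence formula and the spectral function for orthogonal polynomials // Trans. Amer. Math. Soc. 1980. V.260. P.65--82.

18. {\it Neishtadt A.I.} The separation of motions in systems with rapidly rotating phase // J. Appl. Math. Mech. 1984. V.48. P.133--139.

19. {\it Korenblum B.} Quasi-analytic classes of functions in a disk // DAN SSSR. 1965. V.164. P.36--39.

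20. {\it Carleson L.} Sets of uniqueness for functions regular in the unit circle // Acta Math. 1952. V.87. P.325--345.

21. {\it Taylor B.A., Williams D.L.} Ideals in rings of analytic functions with smooth boundary values // Canad. J. Math. 1970. V.22. P.1266--1283.

22. {\it Killip R., Simon B.} Sum rules for Jacobi matrices and their applications to spectral theory // Ann. Math. 2003. V.158. P.253--321.

23. {\it Dyn'kin E.M.} The pseudoanalytic extension // J. Anal. Math. 1993. V.60. P.45--70.

24. {\it H\"ormander L.} An Introduction to Complex Analysis in Several Variables. 3rd ed. North-Holland, 1990.

\endgroup
\end{document}
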